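# Direct factors and finite subgroups of outer automorphism groups of hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a one-ended hyperbolic group, possibly with torsion. We read off from the JSJ splitting the finest virtual decomposition of $\mathrm{Out}(G)$ as a direct product, and we show that it is unique. This decides exactly when $\mathrm{Out}(G)$ is virtually the product of a free abelian group and the mapping class groups of the JSJ surfaces. When these surfaces are orientable, we classify the groups $\mathrm{Out}(G)$ up to commensurability.

For an arbitrary hyperbolic group $G$, we prove that $\mathrm{Out}(G)$ has a cocompact classifying space for proper actions, hence only finitely many conjugacy classes of finite subgroups.

## 1. Introduction and statement of results

By work of Rips and Sela [RS, Se], the outer automorphism group of a one-ended hyperbolic group is virtually assembled from twists and mapping class groups. Levitt [L] observed that the resulting extension need not be trivial, and split off a free abelian factor from it. We determine how far the splitting can be carried. Two groups are called *commensurable* if they have isomorphic subgroups of finite index.

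An example shows what to expect. Let $\Sigma_1,\Sigma_2$ be orientable surfaces of genus $g\ge1$ with one boundary circle. Attach $\partial\Sigma_1$ to $\partial\Sigma_2$ by a covering of degree $k\ge2$, and let $G_{g,k}$ be the fundamental group. Then $\mathrm{Out}(G_{g,k})$ is commensurable with
$$\bigl(MCG^\partial(\Sigma_1)\times MCG^\partial(\Sigma_2)\bigr)/\langle D_1D_2^k\rangle ,$$
where $MCG^\partial$ is the mapping class group relative to the boundary and $D_i$ is the boundary twist. If $g=1$, this group is virtually $\mathbb Z\times F_2\times F_2$ for every $k$. If $g\ge2$, no finite index subgroup is a product of two infinite groups, and the commensurability class determines $k$.

Now let $G$ be any one-ended hyperbolic group. Let $\Gamma$ be Bowditch's JSJ splitting [B1], modified so that its orbifolds have no mirrors (see section 3; nothing changes if $G$ has no 2-torsion). As in [L], the sets of elementary, orbifold and rigid vertices are $V_1,V_2,V_3$. The edges with an endpoint in $V_i$ form $\mathcal E_i$, so that the edge set is $\mathcal E=\mathcal E_2\sqcup\mathcal E_3$. The edges at a vertex $v$ form $E_v$. A superscript $\infty$ selects the edges or elementary vertices whose group has infinite center.

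We regard the orbifold $\Sigma_v$ of $v\in V_2$ as a compact surface whose cone points are marked. Each $e\in E_v$ corresponds to a boundary circle, which we orient, and to a central twist $D_e\in MCG^\partial(\Sigma_v)$. The quotient by these twists is $MCG(\Sigma_v)$.

For $w\in V_1^\infty$, the group $G_w$ and its incident edge groups are infinite cyclic modulo finite normal subgroups. So each $e\in E_w$ has a nonzero *degree* $k_e\in\mathbb Z$. With $\ell_w$ the least common multiple of these degrees, we put
$$R_w=\prod_{e\in E_w}D_e^{\ell_w/k_e}.$$

We call $\Sigma_v$ (or $v$) *large* if it is orientable of genus $\ge2$ or non-orientable of genus $\ge3$, and *small* otherwise. Let $\mathcal E_L$ be the set of edges at large vertices. A vertex of $V_1^\infty$ is *tight* if all its neighbors are large, and $t$ is the number of tight vertices. A *block* is a component $B$ of the subgraph spanned by the large and the tight vertices. Its group is
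$$M_B=\Bigl(\prod_{v\in B\text{ large}}MCG^\partial(\Sigma_v)\Bigr)\Big/\langle R_w: w\in B\text{ tight}\rangle .$$

**Theorem 1.1.** *Let $G$ be a one-ended hyperbolic group, and $d=|\mathcal E^\infty|-|V_1^\infty|-|\mathcal E_L|+t$. Then $\mathrm{Out}(G)$ is commensurable with*
$$\mathbb Z^d\times\prod_{v\text{ small}}MCG(\Sigma_v)\times\prod_{B\text{ block}}M_B .$$

A few groups $MCG(\Sigma_v)$ are finite or virtually $\mathbb Z$ (Lemma 2.2). We discard the finite ones and absorb the others into the abelian term, which becomes $\mathbb Z^{d^*}$. The remaining groups $MCG(\Sigma_v)$ with $v$ small, and the groups $M_B$, will be called the *factors* of $\mathrm{Out}(G)$.

**Theorem 1.2.**

1. *No finite index subgroup of a factor is a direct product of two infinite groups.*
2. *Suppose a finite index subgroup of $\mathrm{Out}(G)$ is a product $H^1\times H^2$. One can write $d^*=d_1+d_2$ and divide the factors into two families, so that $H^j$ is commensurable with the product of $\mathbb Z^{d_j}$ and the $j$-th family.*
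3. *The commensurability class of $\mathrm{Out}(G)$ determines $d^*$ and the list of factors up to commensurability.*

Levitt proved that $\mathrm{Out}(G)$ is virtually $\mathbb Z^q\times M$, with $M$ a quotient of a product of relative mapping class groups [L, Theorems 1.2 and 5.3]. The strongest later result we know is due to Hadžiosmanović and Mangioni [HM]. They show that $M$ may be taken to be a central extension with bounded Euler class, so that $\mathrm{Out}(G)$ is always *quasi-isometric* to a product of a free abelian group and mapping class groups. The algebraic question has a different answer.

**Corollary 1.3.**

1. *$\mathrm{Out}(G)$ is commensurable with a product of a free abelian group and mapping class groups of punctured surfaces if and only if $\Gamma$ has no large vertex, or is a star whose center is large and whose other vertices belong to $V_1^\infty$.*
2. *$\mathrm{Out}(G)$ is commensurable with $\mathbb Z^m\times\prod_{v\in V_2}MCG^\partial(\Sigma_v)$ for some $m\ge0$ if and only if $t=0$ and $|\mathcal E_3^\infty|\ge|V_1^\infty|$.*

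Assertion 2 is the sharp form of [L, Corollary 1.3], where $G$ is torsion-free and every elementary vertex is required to have a rigid neighbor.

To compare blocks, view each cone point as a boundary circle attached to a tight vertex of valence one. This does not change $M_B$. Two blocks are *equivalent* if there is a homeomorphism between the disjoint unions of their surfaces which matches the sets $E_w$, for $w$ tight, in such a way that corresponding vectors $(k_e)_{e\in E_w}$ are proportional. Here degrees are computed with corresponding orientations of the circles. We write $S_{g,p}$ for the orientable surface of genus $g$ with $p$ punctures, counting both boundary circles and cone points.

**Theorem 1.4.** *Let $G,G'$ be one-ended hyperbolic groups all of whose surfaces $\Sigma_v$ are orientable. Then $\mathrm{Out}(G)$ and $\mathrm{Out}(G')$ are commensurable if and only if they have the same $d$ and the same list of blocks and small surfaces. In this list blocks are taken up to equivalence, $S_{0,3}$ is omitted, and $S_{1,1},S_{1,2},S_{2,0}$ are identified with $S_{0,4},S_{0,5},S_{0,6}$ respectively.*

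Thus the groups $\mathrm{Out}(G_{2,k})$ are pairwise non-commensurable, though they are all quasi-isometric by [HM]. Sometimes the commensurability class determines $G$ itself.

**Corollary 1.5.** *Consider connected complexes obtained from finitely many compact orientable surfaces of genus $\ge2$ by identifying all their boundary circles, by homeomorphisms, in sets of at least three. If $G,G'$ are fundamental groups of such complexes and $\mathrm{Out}(G)$ is commensurable with $\mathrm{Out}(G')$, then $G\simeq G'$.*

We have not removed the orientability hypothesis from Theorem 1.4 (see the end of section 5). The other theorems do not need it.

Finally we allow any number of ends. A *classifying space for proper actions* of a group $E$ is an $E$-CW complex $\underline EE$ with finite stabilizers, in which every finite subgroup has a contractible fixed set.

**Theorem 1.6.** *If $G$ is any hyperbolic group, $\mathrm{Out}(G)$ and $\mathrm{Aut}(G)$ have cocompact classifying spaces for proper actions. In particular, they contain only finitely many conjugacy classes of finite subgroups.*

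Levitt proved finiteness for conjugacy classes of torsion *elements* when $G$ is *torsion-free* [L, Theorem 1.5]. For torsion-free $G$, Guirardel and Levitt showed that $\mathrm{Out}(G)$ virtually has a finite classifying space [GL2], but this property does not control finite subgroups [LN]. In [GL3] they announce related finiteness results. They also note there that a hyperbolic group which is not residually finite (as now announced in [O]) yields one with $\mathrm{Out}(G)$ not virtually torsion-free. Degrijse and Souto [DS] obtained cocompact models for certain free products of hyperbolic groups with finite outer automorphism groups, and we share their strategy in the case of infinitely many ends.

## 2. Mapping class groups

Let $\Sigma$ be a compact connected surface with finitely many interior marked points. Let $\dot\Sigma$ be the complement of the boundary and the marked points. We assume $\chi(\dot\Sigma)<0$.

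The group $MCG^\partial(\Sigma)$ consists of the homeomorphisms fixing the boundary pointwise, and fixing each marked point and its local orientations, up to isotopy through such maps. An oriented boundary circle $e$ determines a twist $D_e$, which is inverted when the orientation is reversed. These twists form a basis of a central free abelian subgroup. The quotient $MCG(\Sigma)$ has finite index in the *full* mapping class group of $\dot\Sigma$, the group of isotopy classes of all its homeomorphisms. See [FM] for background and for the relations used below.

### Boundary twists

The next statement is essentially known. In the orientable case it expresses the vanishing or independence of the $\psi$-classes of moduli space. The lantern argument and the case of the one-holed torus appear in [L, section 4], and non-orientable abelianizations are computed in [St].

**Proposition 2.1.**

1. *If $\Sigma$ is small, with $b$ boundary circles, then $MCG^\partial(\Sigma)$ embeds with finite index into $\mathbb Z^b\times MCG(\Sigma)$, each $D_e$ being sent to a nonzero multiple of the corresponding basis vector.*
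2. *If $\Sigma$ is large and $H\subset MCG^\partial(\Sigma)$ has finite index, every homomorphism $H\to\mathbb Q$ vanishes on the products of boundary twists belonging to $H$.*

*Proof.* (1) It suffices to find homomorphisms $f_e:MCG^\partial(\Sigma)\to\mathbb Z$ such that $f_e(D_{e'})\ne0$ exactly when $e'=e$.

If $\Sigma$ is orientable, cap the circles other than $e$ by marked discs. In genus 0, forget all marked points but two. This maps onto the pure braid group $P_2=\langle D_e\rangle$. In genus 1, forget all marked points. This maps onto the braid group $B_3$, and $D_e$ goes to $\pm12$ in its abelianization.

If $\Sigma$ is non-orientable, its orientation cover is small. Lift homeomorphisms to orientation-preserving ones, and apply $f_{\tilde e}$ for one of the two lifts $\tilde e$ of $e$.

(2) The transfer to $H_1(H)$ sends a central element of $H$ to a nonzero multiple of its class. So it suffices to show that $[D_e]=0$ in $H_1(MCG^\partial(\Sigma);\mathbb Q)$.

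Suppose $\Sigma$ is orientable. It contains an unmarked four-holed sphere with connected complement, bounded by $e$ and three interior curves. The six curves other than $e$ in the lantern relation are non-separating, so their twists have the same class $\tau$. The relation reads $\pm[D_e]+3\tau=3\tau$.

Suppose $\Sigma$ is non-orientable. It contains an unmarked subsurface $Y'$ made of a torus $Y$ with three boundary circles $e,c,c'$ and a Möbius band bounded by $c'$ (the curve $c$ may bound a disc). The twist $T_{c'}$ is trivial. The star relation therefore expresses $D_e^{\pm1}T_c$ as a product of twists about non-separating curves of $Y$.

Each of these curves has connected non-orientable complement in $Y'$, so its twist is conjugate to its inverse. Hence $[D_e]=\pm[T_c]$. Now sliding $e$ through the Möbius band gives a homeomorphism which reverses $e$ and is the identity near $c$. It induces an automorphism of $MCG^\partial(\Sigma)$ inverting $D_e$ and fixing $T_c$. Thus $[D_e]=0$. ∎

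### Prime groups

We say that an infinite group is *prime* if, within each of its finite index subgroups, nontrivial normal subgroups have trivial centralizer. A non-elementary hyperbolic group with no nontrivial finite normal subgroup is prime: the normal subgroups in question have full limit set, and the action on the boundary is faithful.

**Lemma 2.2.** *$MCG(\Sigma)$ is finite if $\dot\Sigma$ is a thrice-punctured sphere or a twice-punctured projective plane. It is virtually $\mathbb Z$ if $\dot\Sigma$ is a once-punctured Klein bottle. Otherwise it has a prime subgroup of finite index.*

*Proof.* The cases with $\chi(\dot\Sigma)=-1$ are classical. Besides the three listed, they are the punctured torus and the closed non-orientable surface of genus 3, whose groups are virtually $F_2$.

Suppose $\chi(\dot\Sigma)\le-2$ and there is a puncture. Fill it, and let $\pi$ be the fundamental group of the resulting surface. Then $MCG(\Sigma)$ embeds into $\mathrm{Aut}(\pi)$ and contains a finite index subgroup of $\mathrm{Inn}(\pi)=\pi$. Let $Q\subset MCG(\Sigma)$ have finite index, and $\pi'=\pi\cap Q$. Since $\mathrm{Aut}(\pi)$ acts faithfully on $\partial\pi$, any nontrivial normal subgroup of $\pi'$ has trivial centralizer in $\mathrm{Aut}(\pi)$. So a nontrivial $N\lhd Q$ does not centralize $\pi'$. It follows that $N\cap\pi'\ne1$, and that $N$ has trivial centralizer.

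If $\dot\Sigma$ is closed with $\chi\le-2$, take a torsion-free subgroup of finite index. It acts acylindrically on the curve graph of $\Sigma$ or of its orientation cover [B2], contains pseudo-Anosov elements [P], and is not cyclic. The limit set argument applies to this action. ∎

**Lemma 2.3.** *Suppose $H$ embeds with finite index into two finite products of prime groups, $\prod_{i\in I}Q_i$ and $\prod_{j\in J}Q'_j$. There is a bijection $\sigma:I\to J$ such that $H\cap\prod_{i\in X}Q_i=H\cap\prod_{j\in\sigma X}Q'_j$ for all $X\subset I$.*

*Proof.* Let $N_i=H\cap Q_i$. For fixed $j$, the projections of the $N_i$ to $Q'_j$ are commuting normal subgroups of the projection of $H$, and together they generate a subgroup of finite index. So exactly one is nontrivial. This defines a map $J\to I$, which is onto since $N_i\ne1$. By symmetry it is a bijection. Its inverse $\sigma$ satisfies $N_i\subset H\cap Q'_{\sigma i}$, and symmetry gives equality. Finally, $H\cap\prod_{i\in X}Q_i$ is the centralizer in $H$ of the $N_i$ with $i\notin X$. ∎

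## 3. One-ended hyperbolic groups

### Graphs of groups

We recall what we need from [L]. Let $\Gamma$ be a finite minimal graph of groups with fundamental group $G$. Assume that its Bass–Serre tree is not a line and that all groups $\mathrm{Out}(G_e)$ are finite. The stabilizer $\mathrm{Out}^\Gamma(G)$ of the tree acts on the graph $\Gamma$. Restriction defines a map $\rho_v$ from the stabilizer of a vertex $v$ to $\mathrm{Out}(G_v)$.

Write $i_a$ for conjugation by $a$. Consider the tuples $(\alpha;(a_e)_{e\in E_v})$ with $\alpha\in\mathrm{Aut}(G_v)$, $a_e\in G_v$, and $\alpha=i_{a_e}$ on $G_e$. They form a group under
$$(\alpha;(a_e))(\beta;(b_e))=(\alpha\beta;(\alpha(b_e)a_e)).$$
Its quotient by the tuples $(i_g;g,\dots,g)$ is $MCG^\partial(G_v)$. Forgetting the $a_e$ gives a map $\pi_v$ onto a subgroup $MCG(G_v)\subset\mathrm{Out}(G_v)$.

**(L1)** [L, Lemma 4.1, Proposition 4.2]. The kernel of $\pi_v$ is $\bigl(\prod_{e\in E_v}Z_{G_v}(G_e)\bigr)/Z(G_v)$. It is central if $Z_{G_v}(G_e)\subset G_e$ for all $e\in E_v$. There is a homomorphism $\lambda:\prod_vMCG^\partial(G_v)\to\mathrm{Out}^\Gamma(G)$ whose image has finite index and acts trivially on $\Gamma$, and $(\prod\rho_v)\circ\lambda=\prod\pi_v$.

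**(L2)** [L, Proposition 3.1]. The *group of twists* $\mathcal T=\lambda(\prod\ker\pi_v)$ is the quotient of $\prod_v\prod_{e\in E_v}Z_{G_v}(G_e)$ by the groups $Z(G_v)$, embedded diagonally over $E_v$, and the groups $Z(G_e)$, embedded diagonally over the two ends of $e$.

### The JSJ splitting

A one-ended hyperbolic group $G$ has a minimal splitting $\Gamma$ over two-ended groups, with $\mathrm{Out}^\Gamma(G)=\mathrm{Out}(G)$, having the following properties.

- Each edge joins $V_1$ to $V_2\cup V_3$. If $w\in V_1$, then $G_w$ is two-ended.
- If $v\notin V_1$, then $G_v$ is non-elementary and its incident edge groups are maximal elementary in it. So $Z(G_v)$ is finite and $Z_{G_v}(G_e)=Z(G_e)$.
- If $v\in V_2$, the quotient $O_v$ of $G_v$ by its maximal finite normal subgroup $F_v$ is the fundamental group of a compact hyperbolic orbifold $\Sigma_v$ without mirrors. The edges at $v$ correspond bijectively to the boundary circles, and their groups are the preimages of the boundary subgroups. In particular $\mathcal E_2\subset\mathcal E^\infty$.
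- If $v\notin V_2$, then $MCG(G_v)$ is finite.

Apart from the absence of mirrors, these are properties of Bowditch's splitting ([B1], [L, section 5]), taken to be a single orbifold vertex if $\partial G$ is a circle.

Mirrors are removed following [DG] (see also [HM]). Given an orbifold with mirrors, take a collar of each circle of its topological boundary that contains a mirror. If the complement is a disc with at most one cone point, the mapping class group is finite and we declare the vertex rigid. Otherwise we cut off the collars. Two-ended pieces go to $V_1$, the other collars go to $V_3$, and a hyperbolic complement goes to $V_2$. We then subdivide the edges between non-elementary vertices and collapse those between elementary ones.

For $e\in\mathcal E^\infty$, fix $c_e$ generating $G_e$ modulo its maximal finite normal subgroup. If $e\in\mathcal E_2$, this orients the boundary circle. For $w\in V_1^\infty$, fix an epimorphism $h_w:G_w\to\mathbb Z$. Then $E_w\subset\mathcal E^\infty$, and the degree of $e\in E_w$ is $k_e=h_w(c_e)$.

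Let $\mathrm{Out}(O_v,\partial)$ be the group of outer automorphisms permuting the conjugacy classes of boundary subgroups. By the Dehn–Nielsen–Baer theorem for orbifolds [MH, F], it is the subgroup of the full mapping class group of $\dot\Sigma_v$ preserving the set of cone points and their orders. It contains $MCG(\Sigma_v)$ with finite index. The next lemma deals with $F_v$ (compare [DG, HM]).

**Lemma 3.1.** *Let $v\in V_2$. The map $MCG(G_v)\to\mathrm{Out}(O_v,\partial)$ has finite kernel and image of finite index. The same holds for a map $\mu_v:L_v\to MCG^\partial(\Sigma_v)$, defined on a finite index subgroup $L_v\supset\ker\pi_v$ of $MCG^\partial(G_v)$, which sends the twist by $z\in Z(G_e)\cap c_e^jF_v$ to $D_e^j$.*

*Proof.* Since $G_v$ is finitely generated, only finitely many of its automorphisms induce the identity on $O_v$. So the maps $MCG(G_v)\to MCG(O_v)$ and $MCG^\partial(G_v)\to MCG^\partial(O_v)$ have finite kernel.

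As $O_v$ is finitely presented, it has finitely many extensions by $F_v$ up to equivalence. Hence a finite index subgroup of $\mathrm{Aut}(O_v)$ lifts to $G_v$. Consider the group of all lifts $(\alpha;(a_e))$ of tuples defining $MCG^\partial(O_v)$. For such a lift, $i_{a_e}^{-1}\alpha$ preserves $G_e$ and induces the identity on $G_e/F_v$. These restrictions define a homomorphism to a finite group, whose kernel consists of the tuples defining $MCG^\partial(G_v)$. So both maps have image of finite index.

Finally, the action of homeomorphisms on loops and on arcs from a basepoint to the boundary defines $MCG^\partial(\Sigma_v)\to MCG^\partial(O_v)$. It sends $D_e$ to the twist by $c_e$ (this fixes our sign convention). It is an isomorphism on the central groups of twists and a finite index embedding on the quotients, so it is a finite index embedding. Let $L_v$ be the preimage of its image. ∎

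### A model for Out(G)

Let
$$P=\mathbb Z^{\mathcal E_3^\infty}\times\prod_{v\in V_2}MCG^\partial(\Sigma_v),$$
and denote the basis of the first factor by $D_e$. The $D_e$, for $e\in\mathcal E^\infty$, form a basis of a central subgroup $\mathbb Z^{\mathcal E^\infty}$. The element $R_w$ is now defined for every $w\in V_1^\infty$. These elements are primitive vectors with disjoint supports, so they generate a direct summand $R$ of $\mathbb Z^{\mathcal E^\infty}$.

**Proposition 3.2.** *$\mathrm{Out}(G)$ is commensurable with $P/R$.*

*Proof.* Choose $m\ge1$ such that $c_e^m\in Z(G_e)$ for all $e\in\mathcal E_3^\infty$, and let
$$L=\prod_{e\in\mathcal E_3^\infty}\langle c_e^m\rangle\times\prod_{v\in V_2}L_v .$$
The maps $c_e^m\mapsto D_e^m$ and $\mu_v$ define $\mu:L\to P$, with finite kernel and image of finite index. Viewing $c_e^m$ as a twist at the rigid end of $e$, we also have $\lambda:L\to\mathrm{Out}(G)$.

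Let $C$ be the kernel of $L\to\prod_{v\in V_2}MCG(G_v)$. By (L1) it is central and contains $\ker\lambda$, and $\mu$ identifies $C\otimes\mathbb Q$ with $\mathbb Q^{\mathcal E^\infty}$.

If $w\in V_1$ and $e\in E_w$, then $Z(G_e)$ has finite index in $Z_{G_w}(G_e)$. The edge relations of (L2) therefore show that $\lambda(C)$ has finite index in $\mathcal T$. Since $MCG(G_v)$ is finite for $v\notin V_2$, it follows from (L1) that $\lambda(L)$ has finite index in $\mathrm{Out}(G)$.

Now consider the product of twists by elements $z_e\in Z(G_e)$, all placed at the non-elementary ends. By (L2), it is trivial if and only if there are elements
$$y_v\in Z(G_v)\quad(v\notin V_1),\qquad y_w\in Z(G_w)\cap\bigcap_{e\in E_w}G_e\quad(w\in V_1)$$
with $z_e=y_vy_w^{-1}$ for every edge $e=vw$. These elements range over finite groups, except for $y_w$ with $w\in V_1^\infty$. Such a $y_w$ ranges over a finite index subgroup of $G_w$, and contributes the vector $-h_w(y_w)\sum_{e\in E_w}k_e^{-1}D_e$, a rational multiple of $R_w$.

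Thus $\mu(\ker\lambda)$ spans $R\otimes\mathbb Q$. Since $R$ is a direct summand, $\mu(\ker\lambda)$ is a finite index subgroup of $R$. So $\mu$ induces a map $\lambda(L)\to P/R$ with finite kernel and image of finite index. The outer automorphism group of a one-ended hyperbolic group is residually finite [LM], so this map is injective on a subgroup of finite index. ∎

*Proof of Theorem 1.1.* By Proposition 2.1(1), $P$ embeds with finite index into
$$P'=\mathbb Z^{\mathcal E^\infty\setminus\mathcal E_L}\times\prod_{v\text{ small}}MCG(\Sigma_v)\times\prod_{v\text{ large}}MCG^\partial(\Sigma_v),$$
and $R$ is central in $P'$. For each $w\in V_1^\infty$ which is not tight, choose $e_w\in E_w\setminus\mathcal E_L$. Let $P''\subset P'$ be the subgroup where all the $e_w$-coordinates vanish. Its first factor has rank $d$.

The $e_w$-coordinate of $R_{w'}$ is nonzero exactly when $w'=w$. Hence $P''R$ has finite index in $P'$, and $P''\cap R$ is generated by the $R_w$ with $w$ tight. So $P/R$ is commensurable with $P''/(P''\cap R)$, which is the required product. ∎

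## 4. Uniqueness of the decomposition

Let $E=\mathbb Z^{d^*}\times\prod_iM_i$, where each $M_i$ is the group of a block, or is $MCG(\Sigma_v)$ for a small surface and is not virtually cyclic. Let $U$ index all the surfaces involved, and let $U_i\subset U$ index those of $M_i$. There is a central extension
$$1\to A\to E\to\prod_{v\in U}MCG(\Sigma_v)\to1,$$
where $A$ is free abelian of finite rank, generated by $\mathbb Z^{d^*}$ and the boundary twists of the large surfaces.

Choose prime subgroups $Q_v\subset MCG(\Sigma_v)$ of finite index. A finite index subgroup $H\subset E$ is *good* if it maps into $\prod Q_v$. In that case $Z(H)=H\cap A$, so $Z(H)\otimes\mathbb Q$ equals $A_{\mathbb Q}=A\otimes\mathbb Q$.

For $X\subset U$, let $E_X$ be the preimage of $\prod_{v\in X}MCG(\Sigma_v)$, and $H_X=H\cap E_X$. Let $A_X\subset A_{\mathbb Q}$ be the span of the boundary twists of the large surfaces in $X$.

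**Lemma 4.1.** *Let $H$ be good.*

1. *$A_X$ is the kernel of $A_{\mathbb Q}\to H_1(H_X;\mathbb Q)$.*
2. *$A_X\cap A_{U\setminus X}=0$ if and only if $X$ is a union of sets $U_i$.*
3. *Let $\varphi:H\to H'$ be an isomorphism onto a good subgroup of another such product $E'$. There is a bijection $\sigma:U\to U'$ with $\varphi(H_X)=H'_{\sigma X}$ and $\varphi(A_X)=A'_{\sigma X}$ for all $X$.*

*Proof.* (1) The kernel contains $A_X$ by Proposition 2.1(2). Conversely, let $N\subset E_X$ be generated by the images of $MCG^\partial(\Sigma_v)$ for $v\in X$ large, and of $MCG(\Sigma_v)$ for $v\in X$ small. Then $E_X=AN$, and $A\cap N$ spans $A_X$. So the projection $A\to A_{\mathbb Q}/A_X$ extends to a homomorphism on $E_X$.

(2) The space $A_U$ is generated by the twists $D_e$ of the large surfaces, subject only to the relations $R_w$. If $X$ is a union of sets $U_i$, no relation involves both $X$ and its complement, and the intersection is zero.

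Otherwise, since blocks are connected, some tight $w$ has neighbors in both sets. Write $R_w=R'R''$ accordingly. The class of $R'$ lies in the intersection. It is nonzero because the relations have disjoint supports, and the support of $R'$ is a nonempty proper subset of that of $R_w$.

(3) Apply Lemma 2.3 to $H/Z(H)\simeq H'/Z(H')$, and then use (1). ∎

*Proof of Theorem 1.2.* Suppose $H=H^1\times H^2$ has finite index in $E$. After shrinking each $H^j$, we may assume that $H$ is good. Since $Q_v$ is prime, one of the $H^j$ projects trivially to it. So $U=X\sqcup Y$ with $H^1\subset H_X$ and $H^2\subset H_Y$.

Then $H_X=H^1\times Z(H^2)$, and Lemma 4.1(1) gives $A_X\subset Z(H^1)\otimes\mathbb Q$. Similarly $A_Y\subset Z(H^2)\otimes\mathbb Q$. By Lemma 4.1(2), $X$ is a union of sets $U_i$.

Let $M_X$ be the product of the corresponding $M_i$. Then $E_X=M_X\times C$ with $C$ free abelian, and $A\cap M_X$ spans $A_X$. So $Z(H^2)$ meets $M_X$ trivially and projects injectively to $C$. Choose $C_1\subset C$ rationally complementary to this projection. Both $M_X\times C_1$ and $H^1$ embed with finite index into $E_X/Z(H^2)$.

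The rank of $C_1$ is $d_1=\operatorname{rk}Z(H^1)-\dim A_X$. With $d_2$ defined symmetrically, $d_1+d_2=\dim A_{\mathbb Q}/A_U=d^*$. This proves assertion 2. Taking $E=M_i$ proves assertion 1.

For assertion 3, let $\varphi$ and $\sigma$ be as in Lemma 4.1(3). The number $d^*=\dim A_{\mathbb Q}/A_U$ is the same on both sides. By Lemma 4.1(2), $\sigma$ sends each $U_i$ to some $U'_j$. Compose $\varphi:H\cap M_i\to E'_{U'_j}$ with the projection to $M'_j$. The composite induces the isomorphism $A_{U_i}\to A'_{U'_j}$, and a finite index embedding modulo $A$ and $A'$. It is therefore a finite index embedding. ∎

*Proof of Corollary 1.3.* For all sufficiently small finite index subgroups $H$ of $\mathrm{Out}(G)$, Lemma 4.1(1) shows that the kernel of $Z(H)\to H_1(H;\mathbb Q)$ has rank
$$\delta=|\mathcal E_L|-t .$$

For a product as in assertion 1, this invariant vanishes by Lemma 2.2. Now $\delta=0$ means that each edge of $\mathcal E_L$ ends at a tight vertex of valence one. As $\Gamma$ is connected, this is the stated condition. When it holds, there is either no block or a single one with $M_B=MCG(\Sigma_v)$, and Theorem 1.1 gives the converse.

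By Proposition 2.1(1), the product in assertion 2 is commensurable with
$$\mathbb Z^{m+|\mathcal E_2|-|\mathcal E_L|}\times\prod_{v\text{ small}}MCG(\Sigma_v)\times\prod_{v\text{ large}}MCG^\partial(\Sigma_v),$$
whose invariant is $|\mathcal E_L|$. So $t=0$ is necessary. When $t=0$, this group differs from that of Theorem 1.1 only in the exponent of $\mathbb Z$. Comparing centers, they are commensurable exactly when $m+|\mathcal E_2|-|\mathcal E_L|=d$, that is $m=|\mathcal E_3^\infty|-|V_1^\infty|$. ∎

## 5. Commensurability

We use two facts about mapping class groups of orientable punctured surfaces of negative Euler characteristic other than $S_{0,3}$.

**(K)** The groups of two non-homeomorphic surfaces are commensurable exactly for the pairs $(S_{1,1},S_{0,4})$, $(S_{1,2},S_{0,5})$, $(S_{2,0},S_{0,6})$. These coincidences are classical, and there are no others even up to measure equivalence [K].

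**(I)** If $g\ge2$ and $(g,p)\ne(2,0)$, every isomorphism between finite index subgroups of the mapping class group of $S_{g,p}$ is induced by a homeomorphism [I].

**Proposition 5.1.** *Let $B,B'$ be blocks whose surfaces are orientable. Then $M_B$ and $M_{B'}$ are commensurable if and only if $B$ and $B'$ are equivalent.*

*Proof.* Replace cone points by boundary circles as in section 1. An equivalence is then the same thing as a homeomorphism carrying the set $\{R_w^{\pm1}\}$ of $B$ to that of $B'$. It induces an isomorphism $M_B\simeq M_{B'}$.

Conversely, let $\varphi:H\to H'$ be an isomorphism between good subgroups. By Lemma 4.1(3), it induces isomorphisms $\varphi_v$ between finite index subgroups of $MCG(\Sigma_v)$ and $MCG(\Sigma_{\sigma v})$. These surfaces are homeomorphic by (K). If one is closed, it is the whole block and we are done.

Otherwise $\varphi_v$ is induced by a homeomorphism, by (I). Use these homeomorphisms to identify the surfaces of $B$ and $B'$. The two groups become quotients of the same group $\widetilde M=\prod MCG^\partial(\Sigma_v)$, by maps $p,p'$ with kernels $R,R'$.

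There are finite index subgroups $K_v\subset MCG^\partial(\Sigma_v)$ such that $\varphi p$ is defined on $\prod K_v$ and agrees there with $p'$ modulo the central subgroup $A'$. So $x\mapsto\varphi p(x)\,p'(x)^{-1}$ is a homomorphism from $\prod K_v$ to the free abelian group $A'$. By Proposition 2.1(2), it vanishes on a finite index subgroup $\Lambda$ of the group of boundary twists.

Since $\varphi$ is injective, we get $R\cap\Lambda=R'\cap\Lambda$. Both $R$ and $R'$ are direct summands of the group of boundary twists, so $R=R'$. Finally, the $R_w^{\pm1}$ are the primitive elements of $R$ with minimal support. Our identification is therefore an equivalence. ∎

*Proof of Theorem 1.4 and Corollary 1.5.* In the orientable case $d^*=d$. By Theorems 1.1 and 1.2(3), we only have to compare individual factors. Two small surfaces are compared by (K), and two blocks by Proposition 5.1. If $M_B$ is commensurable with the group of a small surface, Lemma 4.1(3) and (K) show that $B$ is $S_{2,0}$ and the small surface is $S_{0,6}$. This proves the theorem.

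For a complex as in the corollary, the JSJ splitting is the decomposition into surfaces and branching circles. It is a single block with degrees $\pm1$. After an isotopy near the boundary, an equivalence of blocks is a homeomorphism of the complexes. ∎

*Remark.* To treat non-orientable surfaces in the same way, one needs analogues of (K) and (I). The analogue of (I) is known in genus $\ge5$ [IP]. We do not know a complete substitute in lower genus.

## 6. Finite groups of automorphisms

In this section we prove Theorem 1.6. Let $\mathcal F$ be the class of groups with a cocompact classifying space for proper actions. It contains hyperbolic groups [MS] and finitely generated virtually abelian groups. A group in $\mathcal F$ has finitely many conjugacy classes of finite subgroups, since each of them fixes a vertex.

The class $\mathcal F$ is not closed under finite extensions [LN], so we can no longer work up to finite index. As in [L, section 7], we use wreath products instead.

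### Algebraic preliminaries

The first lemma is standard (see [Lu]).

**Lemma 6.1.**

1. *$\mathcal F$ is closed under finite index subgroups, finite products, wreath products $E\wr\mathfrak S_n$, and passing from $E$ to $N_E(F)/F$ for $F$ finite.*
2. *Let $X$ be a cocompact $E$-CW complex with stabilizers in $\mathcal F$, such that $X^F$ is contractible for every finite $F\subset E$. Then $E\in\mathcal F$.*
3. *If $E$ maps onto $Q\in\mathcal F$, and the preimage of each finite subgroup is in $\mathcal F$, then $E\in\mathcal F$.*

*Proof.* For (1), take simplicial models and use $X$, $X\times X'$, $X^n$ and $X^F$, suitably subdivided.

For (2), the space $X\times\underline EE$ is a model for $\underline EE$. It is built from finitely many pieces $E\times_{E_c}(\underline EE\times c)$, one for each orbit of cells $c$. As an $E_c$-space, $\underline EE$ is homotopy equivalent to a cocompact complex. Replacing the pieces one at a time gives a cocompact model.

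For (3), apply (2) to a cocompact $\underline EQ$. ∎

**Lemma 6.2.** *Let $E$ act on a finite set, with stabilizers $E_i$. Let $K_i\lhd E_i$ satisfy $gK_ig^{-1}=K_{gi}$ for $g\in E$, and let $K=\bigcap K_i$. If each $E_i/K_i$ is in $\mathcal F$, and the image of $\bigcap E_i$ in $\prod E_i/K_i$ has finite index, then $E/K\in\mathcal F$.*

*Proof.* Suppose the orbit of $i$ has $n$ elements. The action of $E$ on $E/K_i$ commutes with the free right action of $E_i/K_i$, which has $n$ orbits. This gives a map $E\to(E_i/K_i)\wr\mathfrak S_n$. Taking one $i$ in each orbit embeds $E/K$ into a product of such wreath products, with finite index by hypothesis. Apply Lemma 6.1(1). ∎

**Lemma 6.3.** *Suppose a finite index subgroup of $E$ is the quotient of a finite product of hyperbolic groups by a finite normal subgroup. Then $E\in\mathcal F$.*

*Proof.* We may take the product to be $\mathbb Z^a\times\prod H_i$, with $H_i$ non-elementary. Let $F_i$ be the maximal finite normal subgroup of $H_i$. Let $C\lhd E$ consist of the elements with finite conjugacy class. It meets the given subgroup in the image of $\mathbb Z^a\times\prod F_i$, so it is finitely generated and virtually abelian. By Lemma 6.1(3) we may replace $E$ by $E/C$. Thus we may assume that $E$ contains $\prod H_i$ with finite index, each $H_i$ being hyperbolic and prime.

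By Lemma 2.3, conjugation in $E$ permutes the subgroups $H_i$ up to finite index. Let $E_i$ be the stabilizer of $i$. Let $K_i$ consist of the elements centralizing some finite index subgroup of $H_i$. Then $K_i\cap\prod_jH_j=\prod_{j\ne i}H_j$. So $K=\bigcap K_i$ is finite, and $H_i$ embeds with finite index into $E_i/K_i$, which is therefore hyperbolic. We conclude by Lemmas 6.2 and 6.1(3). ∎

### Groups with one end

The full mapping class group of a punctured surface $S$ with $\chi(S)<0$ belongs to $\mathcal F$. For orientation-preserving classes this is the theorem of Ji and Wolpert [JW], whose model is the thick part of Teichmüller space.

The same model works when orientation may be reversed. Fixed sets of finite groups in Teichmüller space are contractible by Weil–Petersson convexity. The thick part is an invariant cocompact manifold with corners. One retracts onto it along a vector field increasing all short geodesic lengths at unit speed. Such fields exist locally, since these lengths are among the Fenchel–Nielsen coordinates. The condition is convex, so the field can be made global and invariant under the full group.

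If $S$ is non-orientable, its group is $N(J)/J$, where $J$ is the deck group in the full mapping class group of the orientation cover [BC], and Lemma 6.1(1) applies. In particular, all groups $\mathrm{Out}(O_v,\partial)$ are in $\mathcal F$.

Let $G$ be one-ended. We apply Lemma 6.2 to the action of $\mathrm{Out}(G)$ on $V_2$, with $K_v$ the kernel of the map from the stabilizer of $v$ to $\mathrm{Out}(O_v,\partial)$. The hypotheses hold by (L1) and Lemma 3.1, so $\mathrm{Out}(G)/K\in\mathcal F$.

The same statements, together with the finiteness of $MCG(G_v)$ for $v\notin V_2$, show that $K$ contains $\mathcal T$ with finite index. By (L2), $\mathcal T$ is finitely generated and virtually abelian. Lemma 6.1(3) gives $\mathrm{Out}(G)\in\mathcal F$.

### Groups with infinitely many ends

Let $G$ be hyperbolic with infinitely many ends. Consider minimal $G$-trees without inversions, with finite edge stabilizers and with finite or one-ended vertex stabilizers. A vertex of valence 2 is allowed only if its stabilizer exchanges its two edges. Such trees exist by the theorems of Stallings and Dunwoody. They are not lines, and their vertex stabilizers are hyperbolic.

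Let $\mathcal P(G)$ be the set of these trees up to equivariant isomorphism, ordered by collapse, and let $X(G)$ be its order complex. It is the spine of a projectivized deformation space over finite groups, so it is contractible [GL1, section 6]. We check the hypotheses of Lemma 6.1(2) for the action of $\mathrm{Out}(G)$ on $X(G)$.

*First step: fixed sets.* We argue as in [GL1, section 8]. Let $F\subset\mathrm{Out}(G)$ be finite, with preimage $\widehat G\subset\mathrm{Aut}(G)$. This group contains $G/Z(G)$ with finite index, so it is hyperbolic with infinitely many ends.

The finite group $Z(G)$ acts trivially on each $T\in\mathcal P(G)$. The tree $T$ is fixed by $F$ if and only if the action of $G/Z(G)$ extends to $\widehat G$, and the extension is then unique [L, section 2]. Minimality and the conditions on stabilizers are insensitive to finite index. After subdividing inverted edges, we obtain a bijection $\mathcal P(G)^F\to\mathcal P(\widehat G)$.

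A collapse map between two of these trees is unique, because every branch point is the center of the attracting ends of three elements which remain hyperbolic after collapsing. So collapses between $F$-invariant trees are $\widehat G$-equivariant, and the bijection is an isomorphism of posets. Hence $X(G)^F=X(\widehat G)$ is contractible.

*Second step: cocompactness.* Let $N$ bound the orders of the finite subgroups of $G$. For $\Gamma=T/G$, put
$$c=\sum_v\Bigl(\sum_{e\in E_v}\frac1{2|G_e|}-\frac1{|G_v|}\Bigr),$$
with $1/\infty=0$. Additivity of the $\ell^2$-Euler characteristic gives $c=\sum_{G_v\text{ infinite}}\chi(G_v)-\chi(G)$. This does not depend on $T$, since the infinite vertex groups represent the conjugacy classes of maximal one-ended subgroups.

If $G_v$ is finite, a lift of $v$ has valence $\sum_{e\in E_v}|G_v|/|G_e|$ in $T$. So a vertex of valence 2 in $T$ contributes 0 to $c$, and any other vertex contributes at least $|E_v|/6N$. Every edge has an endpoint of the second kind, as $T$ is not a line. Thus $\Gamma$ has at most $6Nc$ edges.

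There are finitely many isomorphism types of vertex and edge groups. There are also finitely many conjugacy classes of homomorphisms from a given finite group to a given hyperbolic group. Hence there are finitely many graphs of groups $\Gamma$ up to isomorphism, that is, finitely many $\mathrm{Out}(G)$-orbits in $\mathcal P(G)$. Each tree has finitely many collapses, so the action on $X(G)$ is cocompact.

*Third step: stabilizers.* The stabilizer of a simplex has finite index in some $\mathrm{Out}^\Gamma(G)$. Apply Lemma 6.2 to the action of this group on the vertices of $\Gamma$, with $K_v=\ker\rho_v$.

Each $G_v$ is finite or one-ended, so $\mathrm{Out}(G_v)\in\mathcal F$. The subgroup $MCG(G_v)$ has finite index in it, by the finiteness of conjugacy classes of homomorphisms $G_e\to G_v$ just mentioned. By (L1) the lemma applies, so $\mathrm{Out}^\Gamma(G)/K\in\mathcal F$, and $K$ contains $\mathcal T$ with finite index.

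The centralizers $Z_{G_v}(G_e)$ are quasiconvex, hence hyperbolic, and all vertex and edge groups have finite center. By (L2) and Lemma 6.3, every group containing $\mathcal T$ with finite index is in $\mathcal F$. Lemma 6.1(3) now gives $\mathrm{Out}^\Gamma(G)\in\mathcal F$.

These three steps prove that $\mathrm{Out}(G)\in\mathcal F$ when $G$ has infinitely many ends. If $G$ is elementary, $\mathrm{Out}(G)$ is finite. So $\mathrm{Out}(G)\in\mathcal F$ for every hyperbolic group. Finally, the preimage in $\mathrm{Aut}(G)$ of a finite subgroup of $\mathrm{Out}(G)$ is hyperbolic, so $\mathrm{Aut}(G)\in\mathcal F$ by Lemma 6.1(3). This proves Theorem 1.6. ∎
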